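\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}

\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ubf}{\mathbf{u}}
\newcommand{\vbf}{\mathbf{v}}
\newcommand{\gbf}{\mathbf{g}}
\newcommand{\ml}{\mathrm{ML}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Lonely runners near an arithmetic progression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11K60, 11J71, 11N36}

\begin{document}
\begin{abstract}
The Lonely Runner Conjecture asserts that for positive integers $u_1,\ldots,u_k$ some real $t$ satisfies $\lVert tu_i\rVert\geq 1/(k+1)$ for all $i$. We prove this for all large $k$ when all but a small constant proportion of the speeds lie in a dilate of $\{1,2,\ldots,\lfloor(2-\varepsilon)k\rfloor\}$. The remaining speeds are arbitrary. Within this class, the bound is sharp exactly for the tuples constructed by Goddyn and Wong. The hypothesis is needed only modulo one prime $p>k^C$ that divides no speed, and outside the Goddyn--Wong residue classes the time $t$ can then be taken with denominator $p$.
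\end{abstract}
\maketitle

\section{Introduction}
The Lonely Runner Conjecture goes back to the work of Wills \cite{Wills} on Diophantine approximation; the survey \cite{PS} describes its history and its other forms. Let $\norm{x}$ be the distance from $x$ to $\Z$. The \emph{maximum loneliness} of a tuple of speeds $\ubf=(u_1,\ldots,u_k)$ is
\[\ml(\ubf)=\max_{t\in\R}\min_i\norm{tu_i}.\]

\begin{conjecture}\label{conj}
Every $\ubf\in\Z_{>0}^k$ satisfies $\ml(\ubf)\geq\frac1{k+1}$.
\end{conjecture}

A time $t$ with $\min_i\norm{tu_i}\geq\frac1{k+1}$ is a \emph{witness}, and $\ubf$ is \emph{tight} if $\ml(\ubf)=\frac1{k+1}$.

Building on the computational method of Rosenfeld \cite{Rosenfeld} and Trakulthongchai \cite{Trak}, Sungkawichai and Trakulthongchai \cite{ST} established the conjecture for $k\leq12$, and Allikvere \cite{Allikvere} has announced the cases $k=13,14$. For general $k$, the trivial bound $\frac1{2k}$ was improved by Tao \cite{Tao}, by Bedert \cite{Bedert}, and most recently by Hu and Jing \cite{HJ}, who obtained $\frac{1+c}{2k}$ for an absolute constant $c>0$.

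A proof for large $k$ can afford no loss near the tight tuple $(1,2,\ldots,k)$. This region is delicate, because it contains other tight tuples.

\begin{definition}\label{def:gw}
Let $m_1,\ldots,m_k$ be positive integers. We call $(m_1,2m_2,\ldots,km_k)$ a \emph{Goddyn--Wong tuple} if, for every $r\leq k$, no integer $s$ with
\[k+1-r\leq s<m_r(k+1-r)\]
is coprime to $r$.
\end{definition}

Goddyn and Wong \cite[Theorem 3.1]{GW} proved that all such tuples are tight. Examples are $(1,\ldots,k)$ and $(1,2,3,4,5,12,7)$. Characterizing the tight tuples is Problem~1 of \cite{PS}.

Two kinds of exact results are known in this region. The first bounds \emph{every} speed. Tao \cite{Tao} proved the conjecture for speeds at most $1.2k$, and the work of Bohman and Peng \cite{BP} and Pomerance \cite{Pomerance} extends this to $2k-O(\log^2k)$. The second allows one or two unrestricted speeds. Zhang \cite{Zhang} classified the tight tuples that differ from $(1,\ldots,k)$ in one entry, and excluded some that differ in two. We allow a positive proportion of the speeds to be unrestricted.

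\begin{theorem}\label{thm:main}
For every $\varepsilon\in(0,1)$ there are $c>0$ and $k_0$ with the following property. Let $k\geq k_0$ and $\ubf\in\Z_{>0}^k$. Suppose that, for some positive integer $\lambda$, all but at most $ck$ coordinates of $\ubf$ belong to
\[\{\lambda,2\lambda,\ldots,\lfloor(2-\varepsilon)k\rfloor\lambda\}.\]
Then $\ml(\ubf)\geq\frac1{k+1}$. Equality holds if and only if $\ubf$ is, up to order and scaling, a Goddyn--Wong tuple.
\end{theorem}

We deduce this from a stronger statement, whose hypothesis involves only the residues of the speeds modulo one prime. For $x\in\Z_p$, let $|x|$ be the least absolute value of a representative of $x$.

\begin{theorem}\label{thm:modp}
There is an absolute constant $C$ such that for every $\varepsilon\in(0,1)$ there are $c>0$ and $k_0$ with the following property. Let $k\geq k_0$, let $p>k^C$ be prime, and let $\vbf\in(\Z_p^\times)^k$ satisfy $|v_i|\leq(2-\varepsilon)k$ for all but at most $ck$ indices $i$.
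\begin{enumerate}
\item[(i)] Either $\vbf$ has a witness in $\frac1p\Z$, or $(|v_1|,\ldots,|v_k|)$ is a permutation of a Goddyn--Wong tuple.
\item[(ii)] The conclusion of Theorem \ref{thm:main} holds for every $\ubf\in\Z_{>0}^k$ such that $\ubf\equiv\lambda\vbf\pmod p$ for some $\lambda\in\Z_p^\times$.
\end{enumerate}
\end{theorem}

Both parts bear on \cite{ST}. It is observed there that Conjecture \ref{conj} would provide a witness in $\frac1p\Z$ for every tuple not equivalent to a tight one, but the argument needs $p>k^{2k}$, and the authors ask how to close the gap with experiment. Part (i) gives a polynomial threshold for our class of tuples, unconditionally. It is also proved in \cite{ST} that the conjecture holds for $\ubf\equiv(1,\ldots,k)\pmod p$ with $\gcd(\ubf)=1$, when $k+1$ and $p>k^2+k$ are odd primes. At the price of a larger $p$, part (ii) covers every large $k$ and leaves $ck$ of the non-zero residues free.

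We do not prove the full conjecture, and we do not reach the range $u_i\leq2k$ proposed in \cite{Tao}. Our constants are effective, but we have not computed them.

Section \ref{sec:strategy} divides the proof into three propositions. Section \ref{sec:sieve} develops the sieve on which they rest, and Sections \ref{sec:count} and \ref{sec:gw} prove them. Section \ref{sec:poly} contains a polynomial method argument needed for part (ii). The theorems are proved in Section \ref{sec:proof}, and Section \ref{sec:remarks} discusses consequences and limitations.

We write $N=k+1$ and $[k]=\{1,\ldots,k\}$. Throughout, $k$ is large in terms of all fixed parameters, and $p>k^C$ is prime, where $C$ is a large absolute constant. The letter $\ell$ denotes a prime and $\varphi$ is Euler's function. Implied constants are absolute unless a subscript says otherwise.

\section{Proof strategy}\label{sec:strategy}
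A speed $w$ \emph{blocks} $x\in\Z_p$ if $\norm{wx/p}<1/N$. Equality cannot occur here, since $p$ is a prime larger than $N$. Adapting the terminology of \cite{Trak,ST}, we call a set $V\subseteq\{1,\ldots,\frac{p-1}2\}$, of any size, \emph{improper} if every $x\in\Z_p$ is blocked by some element of $V$. We always write
\[R=[k]\setminus V,\qquad A=V\setminus[k]\]
for the \emph{missing} and the \emph{added} speeds. Thus $|V|\leq k$ if and only if $|A|\leq|R|$. The next three propositions treat three ranges of $|R|$.

\begin{proposition}\label{prop:rough}
For all $\varepsilon,\eta\in(0,1)$ there is $c>0$ such that the following holds. If $V$ is improper, $|V|\leq k$, and at most $ck$ elements of $V$ exceed $(2-\varepsilon)k$, then $|R|\leq\eta N$.
\end{proposition}

\begin{proposition}\label{prop:surplus}
There are absolute constants $\kappa,\eta\in(0,1)$ such that every improper $V$ with $N^{1/10}\leq|R|\leq\eta N$ satisfies $|A|>(1+\kappa)|R|$.
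\end{proposition}

\begin{proposition}\label{prop:exact}
If $V$ is improper and $|A|\leq|R|\leq N^{1/10}$, then $|V|=k$ and $V$ is the set of entries of a Goddyn--Wong tuple.
\end{proposition}

Removing $r$ from $[k]$ frees some times close to fractions with denominator $r$. An added speed, however large, blocks very few of them unless it is congruent to a small rational multiple of $r$. Fractional multiples turn out to be inefficient, so almost all added speeds must be small integer multiples of missing ones. We then find times that all these integer multiples fail to block. This gives the surplus in Proposition \ref{prop:surplus}, and an exact version of the same argument gives Proposition \ref{prop:exact}.

\section{Sieving the test times}\label{sec:sieve}
\subsection{Test times}
Let $q\leq2N$ and $y$ be coprime positive integers. We call $yq^{-1}\in\Z_p$ a \emph{test time} with \emph{modulus} $q$. Its \emph{offset} and \emph{class} are
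\[h=\frac{yN}p\qquad\text{and}\qquad s\equiv py^{-1}\pmod q.\]
For a set $S$ of reduced residues modulo $q$ and a \emph{level} $H\in[\frac1N,\frac12]$, let $T(q,S,H)$ be the set of test times with modulus $q$, class in $S$, and $H<h\leq\frac32H$. Such times have $y<p$, and we identify them with the integers $y$.

\begin{lemma}\label{lem:block}
An integer $v$ blocks a test time if and only if there is an integer $j$ with
\[v\equiv js\pmod q\qquad\text{and}\qquad|vh-jN|\leq q.\]
\end{lemma}
\begin{proof}
The integers congruent to $vyq^{-1}$ modulo $p$ are the numbers $(vy-jp)/q$ with $jp\equiv vy\pmod q$, that is, with $v\equiv js\pmod q$. Such a number has absolute value at most $p/N$ exactly when $|vh-jN|\leq q$.
\end{proof}

For $r\in[k]$, put
\[b_r=N-r,\qquad\beta_r=b_r\,\frac{\varphi(r)}r.\]
We represent each class modulo $r$ by its unique member $s\in[b_r,N)$. The next lemma is a discrete form of part of the description of the uncovered region in \cite[Section 2]{Zhang}; see also \cite{GW}.

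\begin{lemma}\label{lem:free}
Consider a test time with modulus $r\in[k]$, offset $h<1$ and class $s\in[b_r,N)$. Suppose that $sh<b_r$, and that $h>\frac12$ or $r>N/2$. Then no element of $[k]\setminus\{r\}$ blocks it.
\end{lemma}
\begin{proof}
If $v\in[k]$ blocks it, then $j\in\{0,1\}$ in Lemma \ref{lem:block}. If $j=1$, then $v\equiv s\pmod r$ forces $v\leq s$, whereas $vh\geq N-r=b_r>sh$. So $j=0$, and $v=mr$ with $mh\leq1$. Either assumption now gives $m=1$.
\end{proof}

Let $S_r(H)$ be the set of integers $s$ coprime to $r$ with $b_r\leq s<\min(N,\frac{2b_r}{3H})$. Lemma \ref{lem:free} has the following consequence when $V$ is improper and $r\in R$:
\begin{equation}\label{eq:Ablocks}
\text{if $H=\tfrac12$ or $r>N/2$, then every time in $T(r,S_r(H),H)$ is blocked by $A$.}
\end{equation}

\subsection{Unrestricted speeds}
\begin{definition}
A speed $w\in\{1,\ldots,\frac{p-1}2\}$ \emph{serves} $q$ at level $H$ if
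\[w\equiv\pm\,eq\,d^{-1}\pmod p\]
for some positive integers $d<N$ and $e<d/H$ with $\gcd(d,eq)=1$.
\end{definition}

Here $eq<2N^3$. As $p>4N^4$, the reduced fraction $eq/d$ depends only on $w$, and not on $q$ or $H$. We write $d_w$ for its denominator. If $d_w=1$, then $w=eq$.

Given a set $W$ of speeds and a level $H$, let $\Delta(q)$ be the sum of $1/d_w$ over the $w\in W$ that serve $q$. Each $w$ serves fewer than $d_w/H$ moduli, since $e$ determines $q$. Hence
\begin{equation}\label{eq:Delta}
\sum_q\Delta(q)\leq|W|/H.
\end{equation}

\begin{proposition}\label{prop:sieve}
Suppose that every time in $T(q,S,H)$ is blocked by an element of $W\subseteq\{1,\ldots,\frac{p-1}2\}$. Let $\mathcal D=\{d_w:w\in W\text{ serves $q$ at level }H\}$. Then
\[|W|\geq\frac1{108}\cdot\frac{N|S|}q\cdot\Pi,\qquad\text{where}\quad\Pi=\prod_{d\in\mathcal D}\Bigl(1-\frac1d\Bigr).\]
\end{proposition}

We will use three lower bounds for $\Pi$. We always have $\Pi\geq1-\Delta(q)$. If $1\notin\mathcal D$, we also have $\Pi\geq\exp(-2\Delta(q))$ and $\Pi\geq1/(|W|+1)$.

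\begin{proof}
We may assume $1\notin\mathcal D$. Put $Y=Hp/N$, so that the test times lie in $(Y,\frac32Y]$. Let $T'$ be the set of $y\in T(q,S,H)$ that are divisible by no $d\in\mathcal D$.

We first show that each $w\in W$ blocks at most $9Y/N$ elements of $T'$. The lattice
\[\Lambda=\{(y,z)\in\Z^2:qz\equiv wy\pmod p\}\]
has determinant $p$. Each blocked $y$ gives a point of $\Lambda$ in the rectangle $|y|\leq2Y$, $|z|\leq p/N$. If the lattice points in this rectangle are not collinear, then Pick's theorem bounds their number by $16Y/N+2$, and at most half of them have $y>0$.

Otherwise they are all multiples of one primitive vector $(d,e)$ of $\Lambda$. Suppose that $w$ blocks some $y\in T'$. We may take $d>0$, and then $d\mid y$. So $d<p$ and $\gcd(d,q)=1$. It follows that $e\neq0$ and, by primitivity, that $\gcd(d,e)=1$. Also $|e|y/d\leq p/N$, which gives $|e|<d/H$. If $d<N$, then $w$ serves $q$ and $d\in\mathcal D$, contrary to $y\in T'$. Thus $d\geq N$. Since $w$ blocks only multiples of $d$ in $T'$, it blocks at most $2Y/N$ elements of $T'$.

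It remains to show that $|T'|\geq Y|S|\Pi/(12q)$. Let $\mathcal P$ be the set of primes $\ell\leq N$ not dividing $q$, and let $\rho=\prod_{\ell\in\mathcal P}(1-1/\ell)$. We use the fundamental lemma of the sieve \cite[Theorem 2.5]{HR} in the following form. There is an absolute $C_0$ such that, in any arithmetic progression with difference $q$ and at least $N^{C_0}$ terms, a proportion at least $\rho/2$ of the terms has no prime factor in $\mathcal P$.

Choose a random positive integer $a$ with all prime factors in $\mathcal P$, giving $a$ probability $\rho/a$. Its prime exponents are independent. Call $a$ \emph{good} if $a\leq N^4$ and no $d\in\mathcal D$ divides $a$. The event $d\nmid a$ has probability $1-1/d$. The event $a\leq N^4$ has probability at least $\frac12$, because the mean of $\log a$ is $\sum_{\ell\in\mathcal P}\frac{\log\ell}{\ell-1}\leq2\log N$. All these events are decreasing in the exponents, so they are positively correlated by Harris's inequality \cite{Harris}. (This is the usual proof of the Heilbronn--Rohrbach inequality.) Therefore
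\[\sum_{a\text{ good}}\frac\rho a\geq\frac\Pi2.\]

Fix a class in $S$ and a good $a$. The integers $y'$ for which $ay'$ is a time of that class in $T(q,S,H)$ form a progression with difference $q$. It has at least $Y/(3aq)\geq p/(6N^7)\geq N^{C_0}$ terms. At least $\rho Y/(6aq)$ of them have no prime factor in $\mathcal P$, and for these $ay'\in T'$. The products $ay'$ obtained in this way are distinct. Summing over $a$ and over $S$ completes the proof.
\end{proof}

\subsection{Counting classes}
\begin{lemma}\label{lem:arith}
Let $L\geq2$ be a fixed integer and let $X\geq N^{1/20}$.
\begin{enumerate}
\item[(i)] For $r\in[k]$, an interval of length $X$ contains $(1+o(1))X\varphi(r)/r$ integers coprime to $r$, and $\gg X\varphi(r)/(r\log L)$ integers coprime to $r\cdot L!$.
\item[(ii)] If $I$ is an interval of length $X$, then $\sum_{r\in I\cap[k]}(r/\varphi(r))^2\ll X$.
\item[(iii)] The number of $r\in[k]$ with $\beta_r\leq X$ is $O(X)$.
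\item[(iv)] If $b_r\geq N^{1/10}$, then $N|S_r(\frac12)|/r\geq\beta_r/4$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from inclusion--exclusion and Mertens' theorem, since $r/\varphi(r)$ and the number of divisors of $r\cdot L!$ are both $N^{o(1)}$.

For (ii), write $(r/\varphi(r))^2=\sum_{d\mid r}f(d)$, where $f$ is multiplicative, supported on squarefree integers, and $f(\ell)=(2\ell-1)/(\ell-1)^2$. The sum is at most $\sum_{d\leq N}f(d)(X/d+1)\ll X+\log^2N$.

For (iii), at most $X$ values of $r$ have $b_r\leq X$. If $2^iX<b_r\leq2^{i+1}X$ and $\beta_r\leq X$, then $r/\varphi(r)>2^i$. By (ii) there are $O(2^{-i}X)$ such $r$, and we sum over $i\geq0$.

In (iv), if $4b_r/3\geq N$ then $|S_r(\frac12)|=\varphi(r)$. Otherwise we apply (i) to $[b_r,4b_r/3)$.
\end{proof}

\section{Counting the missing speeds}\label{sec:count}
\subsection{Reduction to a small proportion}
As in \cite{BP}, we use coprime pairs of speeds whose sum is slightly less than $2N$. The unrestricted speeds can spoil any single modulus, so we average over many.

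\begin{proof}[Proof of Proposition \ref{prop:rough}]
Let $W$ consist of the elements of $V$ above $(2-\varepsilon)k$, and let $V_0=V\setminus W$. Put $\gamma=\varepsilon\eta/10$. We work at level $H=\gamma/4$, where $0<vh<\gamma N$ for all $v\in V_0$. Let $R_1=\{r\in R:r\leq(1-\varepsilon/2)N\}$.

Suppose that $r\in R\setminus R_1$ and $b_r\geq\gamma N$. If $v\in V_0$ blocks a test time with modulus $r$ at this level, then $j=0$ in Lemma \ref{lem:block}, so $r\mid v$. This is impossible, as $v<2r$ and $r\notin V$. Hence $W$ blocks all these times, and Proposition \ref{prop:sieve} gives
\[1\leq\Delta(r)+\frac{108|W|}N\cdot\frac r{\varphi(r)}.\]
Summing over $r$, with \eqref{eq:Delta} and Lemma \ref{lem:arith}(ii), we get
\begin{equation}\label{eq:top}
|R\setminus R_1|\leq\gamma N+O(cN/\gamma).
\end{equation}

Next let $(2-\varepsilon)N<q\leq(2-\gamma)N$. Let $S_q$ be the set of $s\in[1,q)$ coprime to $q$ such that neither $s$ nor $q-s$ lies in $V_0$. If $v\in V_0$ blocks a time in $T(q,S_q,H)$, then $|j|\leq1$. As $0<v<q$, this forces $v\in\{s,q-s\}$, which is impossible. So $W$ blocks all these times, and $|S_q|\leq2N\Delta(q)+216|W|$. Therefore
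\begin{equation}\label{eq:pairs}
\sum_q|S_q|\ll cN^2/\gamma.
\end{equation}

Let $z$ be a large constant, and define the weight $\omega(r,v)=\prod_{\ell\leq z}\omega_\ell(r,v)$ by
\[\omega_\ell(r,v)=\begin{cases}0&\text{if $\ell$ divides both $r$ and $v$},\\ \ell/(\ell-1)&\text{if $\ell$ divides exactly one of them},\\ \ell(\ell-2)/(\ell-1)^2&\text{otherwise}.\end{cases}\]
When either variable is fixed, $\omega$ is periodic in the other with mean $1$. A pair of positive weight that is not coprime has a common prime factor $\ell>z$. Such pairs in $[1,2N]^2$ have total weight at most
\[\sum_{z<\ell\leq2N}\Bigl(\frac{4N^2}{\ell^2}+O_z\Bigl(\frac N\ell\Bigr)\Bigr)\leq\frac{4N^2}z+o(N^2).\]

Put $\alpha=1+\varepsilon/4$, and consider the pairs of integers $(r,v)$ with
\[r\in R_1,\qquad(2-2\gamma)N<v+\alpha r\leq(2-\gamma)N.\]
They have total weight $|R_1|(\gamma N+O_z(1))$. Each satisfies $v>N$ and $(2-\varepsilon)N<r+v\leq(2-\gamma)N$. If $v\in V_0$, then $v\in A$, and the pairs with this $v$ have total weight at most $\gamma N/\alpha+O_z(1)$. If $v\notin V_0$ and $\gcd(r,v)=1$, then $r\in S_{r+v}$, so these pairs are counted by \eqref{eq:pairs}. Altogether,
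\[|R_1|\leq\frac{|A|}\alpha+\frac{4N}{\gamma z}+O_{z,\gamma}(cN)+o(N).\]
Choose $z$ large and then $c$ small. With \eqref{eq:top} and $|A|\leq|R|$, we obtain $|R|\leq|R|/\alpha+2\gamma N$. Hence $|R|\leq10\gamma N/\varepsilon=\eta N$.
\end{proof}

\subsection{The cost of many replacements}
\begin{proof}[Proof of Proposition \ref{prop:surplus}]
Let $\kappa$ be a small absolute constant, let $L=\lceil4000/\kappa\rceil$, and let $\eta$ be small in terms of $\kappa$. Implied constants in this proof do not depend on $\kappa$. Write $M=|R|$ and suppose that $|A|\leq(1+\kappa)M\leq2M$. Call $r\in R$ \emph{near} if $b_r\leq N/(10L)$, and \emph{far} otherwise.

\smallskip
\emph{Step 1: few missing speeds are far.} We work at level $\frac12$ with $W=A$. A speed with $d_w=1$ serves $r$ at this level only if $w=r$, and $r\notin A$. So for far $r$, \eqref{eq:Ablocks}, Proposition \ref{prop:sieve} and Lemma \ref{lem:arith}(iv) give
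\[2M\geq\frac{\beta_r}{432}\exp(-2\Delta(r)).\]
By \eqref{eq:Delta}, at most $\kappa M$ values of $r$ have $\Delta(r)>4/\kappa$. Every other far $r$ satisfies
\[\frac r{\varphi(r)}\geq\frac N{KM},\qquad\text{where }K=8640L\exp(8/\kappa).\]
By Lemma \ref{lem:arith}(ii), the number of such $r$ is $O(K^2M^2/N)=O(K^2\eta M)$. For small $\eta$, at most $2\kappa M$ missing speeds are therefore far.

\smallskip
\emph{Step 2: almost all added speeds are small multiples of near speeds.} We work at level $1/L$ with $W=A$. Let $R^*$ be the set of near $r$ with $\beta_r\geq\kappa M$. By Step 1 and Lemma \ref{lem:arith}(iii), $|R^*|\geq(1-O(\kappa))M$. For $r\in R^*$, Lemma \ref{lem:arith}(i) gives $|S_r(1/L)|\geq L\beta_r/4\geq1000M$. Proposition \ref{prop:sieve} then yields $2M\geq9M(1-\Delta(r))$, and so
\[\Delta(r)\geq\tfrac34\qquad(r\in R^*).\]

Suppose that $w$, with associated fraction $a/d$, serves a near $r$. Then $a=er$ with $e<dL$, and
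\[0<e-\frac aN=\frac{eb_r}N<\frac d{10}.\]
Thus $w$ serves at most $\lceil d/10\rceil$ near speeds. If $d=1$, it serves only one. If $d\geq2$, it contributes at most $\lceil d/10\rceil/d\leq\frac12$ to the sum of $\Delta(r)$ over near $r$.

Let $A_1$ be the set of $w\in A$ that serve a near speed and have $d_w=1$, and let $A_2=A\setminus A_1$. At most $|A_1|$ elements of $R^*$ are served by $A_1$, and at most $\frac43\cdot\frac12|A_2|$ are not. Hence $|R^*|\leq|A|-\frac13|A_2|$, which gives
\begin{equation}\label{eq:A2}
|A_2|\ll\kappa M.
\end{equation}

\emph{Step 3: times that $A_1$ cannot block.} By Lemma \ref{lem:arith}(iii), there is an absolute $\theta>0$ such that at least $M/2$ missing speeds have $\beta_r\geq\theta M$. At most $|A_2|$ near speeds $r$ receive a contribution larger than $\frac12$ to $\Delta(r)$ from $A_2$. For small $\kappa$, we can therefore fix a near $r$ with $\beta_r\geq\theta M$ for which this contribution is at most $\frac12$. It remains at most $\frac12$ at level $\frac12$.

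Write $b=b_r$, and let $S\subseteq S_r(\frac12)$ consist of the integers in $[b,4b/3)$ coprime to $r\cdot L!$. By Lemma \ref{lem:arith}(i), $|S|\gg M/\log L$. We claim that $A_1$ blocks no time in $T(r,S,\frac12)$.

An element of $A_1$ has the form $mr'$, where $2\leq m<L$ and $r'=N-b'$ is near. If it blocks a time with class $s\in S$ and offset $h\in(\frac12,\frac34]$, then Lemma \ref{lem:block} gives an integer $0\leq j\leq m$ with
\[m(b-b')\equiv js\pmod r.\]
Both sides have absolute value at most $2N/15$, so they are equal. Since $s$ is coprime to $m$, we get $m\mid j$. Since $b-b'<s$, we also get $j<m$. Hence $j=0$ and $r'=r$. The inequality in Lemma \ref{lem:block} now reads $mh\leq1$, which is false. This proves the claim.

By \eqref{eq:Ablocks}, the set $A_2$ blocks all of $T(r,S,\frac12)$. Proposition \ref{prop:sieve} gives $|A_2|\gg M/\log L$. This contradicts \eqref{eq:A2} for small $\kappa$, because $\kappa\log L\to0$ as $\kappa\to0$.
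\end{proof}

\section{Necessity of the Goddyn--Wong condition}\label{sec:gw}
In this section $V$ is improper and $|A|\leq|R|\leq N^{1/10}$.

\begin{lemma}\label{lem:multiples}
We have $|A|=|R|$ and $A=\{m_rr:r\in R\}$, where the $m_r\geq2$ are integers with $m_rb_r<N^{1/3}$.
\end{lemma}
\begin{proof}
Let $r\in R$. Suppose that \eqref{eq:Ablocks} applies at level $H$, and that no $w\in A$ with $d_w=1$ serves $r$. Proposition \ref{prop:sieve} then gives
\begin{equation}\label{eq:small}
N|S_r(H)|/r\leq108|A|(|A|+1)\ll N^{1/5}.
\end{equation}
Both suppositions hold for $H=\frac12$. As $\beta_r=b_rN^{-o(1)}$, Lemma \ref{lem:arith}(iv) shows that $b_r\leq N^{1/4}$.

Now take $H=b_rN^{-1/3}$. Then $|S_r(H)|=N^{1/3-o(1)}$, so \eqref{eq:small} fails. Hence $A$ contains a multiple $m_rr$ with $m_r<1/H$, and $m_r\geq2$ because $r\notin V$. The number $w=m_rr=m_rN-m_rb_r$ determines $m_r=\lceil w/N\rceil$, and therefore determines $r$. So these $|R|$ multiples are distinct, and they exhaust $A$.
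\end{proof}

For $r\in R$, let $U_r$ be the set of integers in $[b_r,m_rb_r)$ coprime to $r$. We must show that every $U_r$ is empty. The difficulty is that a time left free by $m_rr$ could be blocked by a different added speed. The next lemma says what this would require.

\begin{lemma}\label{lem:helper}
Let $r\in R$ and $s\in U_r$. Then there is $r'\in R$ with
\[b_{r'}<b_r,\qquad s\mid m_{r'}(b_r-b_{r'}),\qquad m_{r'}b_{r'}\leq s.\]
\end{lemma}

We call such an $r'$ a \emph{helper} of $s$. From now on we abbreviate $b_r,m_r,b_{r'},m_{r'}$ to $b,m,b',m'$.

\begin{proof}
The offsets of the test times with modulus $r$ and class $s$ are spaced $rN/p$ apart, so one of them satisfies $b/s-N^{-2}<h<b/s$. Since $b\leq s\leq mb-1$, we have $1/m<h<1$. By Lemma \ref{lem:free}, this time is blocked by some $m'r'\in A$. Lemma \ref{lem:block} gives $0\leq j\leq m'$ with
\[m'(b-b')\equiv js\pmod r,\qquad|m'r'h-jN|\leq r.\]
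Both sides of the congruence have absolute value below $N^{2/3}$, so $m'(b-b')=js$. If $j=0$, then $r'=r$ and $mh\leq1$, which is false. Thus $j\geq1$, and the first two assertions follow. Finally,
\[\frac{m'b'r}s=m'r'\,\frac bs-jN\leq r+m'r'N^{-2}<r+1.\]
As $s<r$, this gives $m'b'<s+1$.
\end{proof}

We will construct an element of $U_r$ with no helper, using the following fact.

\begin{lemma}\label{lem:primes}
Let $Q$ be the product of the primes below a prime $\ell$, and let $B\geq2\max(\ell,Q+1)$ be an integer. Let $G$ consist of $1$ and the primes in $[\max(\ell,B/\ell),B)$. Then for every $b\geq B$, the interval $[b,2b)$ contains a number $\ell^ag$ with $a\in\Z_{\geq0}$ and $g\in G$.
\end{lemma}
\begin{proof}
It suffices to show that consecutive members of $\{\ell^ag:a\in\Z,\ g\in G\}$ have ratio at most $2$, since $g<b$ then forces $a\geq0$. This is clear for $\ell=2$. For $\ell=3$ it follows from the chain $3,5,9$ when $6\leq B\leq15$, and from $7,13,21$ when $16\leq B\leq21$. For $\ell=5$ and $14\leq B\leq25$, we use $5,7,13,25$.

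For $\ell\geq7$ we have $2Q\geq\ell^2$: this is immediate for $\ell=7$, and Bertrand's postulate gives $Q\geq6\cdot\frac\ell4\cdot\frac\ell2$ for $\ell\geq11$. So in all remaining cases $B\geq22$ and $B/\ell\geq\max(\ell,5)$, and $G$ contains every prime in $[B/\ell,B)$.

By Nagura's theorem \cite{Nagura}, $(x,6x/5)$ contains a prime for $x\geq25$. Together with the list of primes up to $29$, this shows that the least prime $g_-$ and the greatest prime $g_+$ in $[B/\ell,B)$ satisfy $g_-\leq\frac{11}7\cdot\frac B\ell$ and $g_+\geq\frac{23}{29}B$. Hence $\ell g_-/g_+\leq\frac{319}{161}<2$. Consecutive primes between $g_-$ and $g_+$ also have ratio less than $2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exact}]
By Lemma \ref{lem:multiples}, it remains to prove that all $U_r$ are empty. Suppose not, and choose $r$ with $U_r\neq\emptyset$ and $b=b_r$ minimal. Let $\ell$ be the least prime not dividing $r$, and let $Q$ be the product of the smaller primes.

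Let $r'$ be a helper of some $s\in U_r$. By minimality, $U_{r'}=\emptyset$. Consequently $b'\geq2$, and $r'$ is divisible by every prime with a power in $[b',m'b')$. This includes every prime up to $m'$.

Write $s=ed$ with $e=\gcd(s,m')$. Then $d$ divides $b-b'=r'-r$. Since $0<b-b'<s$, we have $e>1$. As $e$ is coprime to $r$, it follows that $\ell\leq e\leq m'$, and so $\ell\mid r'$. The integer $d$ is coprime to $r$ and divides $r'-r$, so it is coprime to $r'$. Also $d\geq m'b'/e\geq b'$. Since $U_{r'}=\emptyset$, we conclude that
\begin{equation}\label{eq:d}
d\mid s,\qquad\ell\nmid d,\qquad d\geq m'b'.
\end{equation}

Now fix $s\in U_r$ and a helper $r'$ of $s$ so that $B=m'b'$ is as small as possible. Then $b>d\geq B$. The number $\gcd(r,r')$ divides $b-b'$ and is coprime to $d$. Hence
\begin{equation}\label{eq:gcd}
\gcd(r,r')\leq\frac{b-b'}d<e\leq m'\leq\frac B2.
\end{equation}
Both $r$ and $r'$ are divisible by $Q$, so $Q<m'$. Thus $B\geq2\max(\ell,Q+1)$, and Lemma \ref{lem:primes} provides $s_1=\ell^ag\in[b,2b)$ with $g\in G$.

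We check that $g$ is coprime to $r$. If $g\neq1$, then $g$ is a prime with $g\geq\ell$ and $b'\leq B/\ell\leq g<B$, so $g\mid r'$. If also $g\mid r$, then \eqref{eq:gcd} gives $gQ<B/2$. As $2Q\geq\ell$, this contradicts $g\geq B/\ell$.

Therefore $s_1\in U_r$. By Lemma \ref{lem:helper}, \eqref{eq:d} and the minimality of $B$, the number $s_1$ has a divisor $d_1\geq B$ with $\ell\nmid d_1$. But then $d_1\mid g$ and $g<B$, a contradiction.
\end{proof}

\section{Lifts of a tight tuple}\label{sec:poly}
A Goddyn--Wong tuple has no witness in $\frac1p\Z$, so integer tuples congruent to one need a separate argument. Such a tuple, unless it is proportional to the Goddyn--Wong tuple, gives us a second free parameter. With two parameters the union bound improves by a factor of two. The proof below is R\'edei's lacunary polynomial argument \cite{Redei}, in essentially the form used by Shakan \cite{Shakan} to find gaps in dilates of subsets of $\Z_p$.

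\begin{proposition}\label{prop:plane}
Let $\chi_1,\ldots,\chi_n\in\Z^2$ be non-zero and pairwise non-parallel. Let $E_1,\ldots,E_n\subset\R/\Z$ be finite unions of arcs, each of measure less than $1$, whose measures sum to less than $2$. Then some $z\in(\R/\Z)^2$ satisfies $\chi_i\cdot z\notin E_i$ for all $i$.
\end{proposition}
\begin{proof}
Suppose not. Let $P$ be a large prime, let $n_i$ be the number of $a\in\Z_P$ with $a/P\in E_i$, and discard the indices with $n_i=0$. Then $n_i<P$ and $D:=\sum n_i\leq2P-n$. The $D$ lines $\chi_i\cdot z=a$, with $a/P\in E_i$, cover $\Z_P^2$. Choose linear coordinates $X,Y$ on $\Z_P^2$ in which every $\chi_i$ has non-zero $X$-coefficient.

The product of the equations of these lines vanishes on $\Z_P^2$. By \cite[Theorem 1.1]{Alon}, it is a combination of $X^P-X$ and $Y^P-Y$ with polynomial coefficients of degree at most $D-P$. Take the homogeneous part of degree $D$, set $Y=1$, and normalize. This gives
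\[F(X):=\prod_i(X-\alpha_i)^{n_i}=X^Pf(X)+g(X),\qquad\deg f,\deg g\leq D-P,\]
where the $\alpha_i$ are distinct and $f\neq0$.

The polynomial $F'f-Ff'=g'f-gf'$ has degree less than $2(D-P)\leq D-n$. It is divisible by $\prod_i(X-\alpha_i)^{n_i-1}$, so it vanishes. Thus $(F/f)'=0$, and the order of $F/f$ at each point of the algebraic closure is divisible by $P$. These orders lie strictly between $-P$ and $P$, so $F/f$ is constant. This contradicts $\deg f<D$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:modp}}\label{sec:proof}
Take $\eta$ from Proposition \ref{prop:surplus}, and then $c$ from Proposition \ref{prop:rough}. Let $V$ be improper with $|V|\leq k$, and with at most $ck$ elements above $(2-\varepsilon)k$. Proposition \ref{prop:rough} gives $|R|\leq\eta N$, and Proposition \ref{prop:surplus} then gives $|R|<N^{1/10}$. By Proposition \ref{prop:exact},
\begin{equation}\label{eq:final}
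\text{$|V|=k$, and $V$ is the set of entries of a Goddyn--Wong tuple.}
\end{equation}
Taking $V=\{|v_1|,\ldots,|v_k|\}$ proves Theorem \ref{thm:modp}(i).

For (ii), if $\vbf$ has a witness in $\frac1p\Z$, then so does $\ubf$, and $\ml(\ubf)>1/N$. Otherwise, after permuting the $u_i$ and changing signs, we have $\ubf\equiv\lambda\gbf\pmod p$ for a Goddyn--Wong tuple $\gbf$. Its entries are below $N^2$ by Lemma \ref{lem:multiples}. If $\ubf$ is proportional to $\gbf$, then it is tight by \cite[Theorem 3.1]{GW}. We assume that it is not, and show that $\ml(\ubf)>1/N$.

By \eqref{eq:final}, each non-empty proper subtuple $\gbf'$ of $\gbf$ has $\ml(\gbf')>1/N$. The maximum is attained where an increasing and a decreasing linear piece meet, hence at a multiple of some $1/(g_i+g_j)$. It follows that
\[\ml(\gbf')\geq\frac1N+\frac1{2N^3}>\delta:=\frac1N+\frac1{N^4}.\]

Partition the vectors $(g_i,u_i)\in\Z^2$ into parallel classes. There are at least two classes. Within a class, write $(g_i,u_i)=a_i\chi$ with $\chi$ primitive, and let
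\[E_\chi=\{x\in\R/\Z:\norm{a_ix}<\delta\text{ for some $i$ in the class}\}.\]
The $a_i$ are proportional to a proper subtuple of $\gbf$, so $E_\chi$ has measure less than $1$. The measures sum to at most $2\delta k<2$. Proposition \ref{prop:plane} provides $\theta,\tau$ with $\norm{g_i\theta+u_i\tau}\geq\delta$ for all $i$.

Choose $x\in\Z$ with $\norm{\lambda x/p-\theta}\leq1/p$, and put $t=\tau+x/p$. Since $u_i\equiv\lambda g_i\pmod p$,
\[\norm{tu_i}\geq\delta-\frac{N^2}p>\frac1N\qquad\text{for all }i.\]
This proves (ii). Theorem \ref{thm:main} follows by choosing a prime $p$ larger than $k^C$, $\lambda$ and all the $u_i$, and taking $\vbf=\lambda^{-1}\ubf\bmod p$. \qed

\section{Concluding remarks}\label{sec:remarks}
\subsection{Two further consequences}
The maximum loneliness grows linearly as one moves away from $(1,\ldots,k)$. Suppose that $\ubf$ has $k$ distinct entries and omits exactly $M$ elements of $[k]$, where $k^{1/9}\leq M\leq\eta k/2$. Apply Proposition \ref{prop:surplus} with $k-\lfloor\kappa M/2\rfloor$ in place of $k$, and with $p$ large. Then $M/2\leq|R|\leq M$ and $|A|-|R|\leq\kappa|R|$, so
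\[\ml(\ubf)>\frac1{k+1-\lfloor\kappa M/2\rfloor}.\]
This is sharp apart from the constant, since a tuple containing $1,\ldots,k-M$ has maximum loneliness at most $1/(k+1-M)$.

Proposition \ref{prop:plane} also applies to $k$ non-zero real speeds when each class of mutually commensurable speeds has at most $k/2$ members. The closure of the orbit is a torus of dimension at least two, and on a generic two-dimensional subtorus different classes give non-parallel characters. Hence $\sup_t\min_i\norm{tu_i+x_i}\geq1/k$ for every $k\geq2$ and all starting positions $x_i$.

\subsection{What remains}
Proposition \ref{prop:rough} fails for $\varepsilon=0$, as the set $\{2,4,\ldots,2k\}$ shows. Reaching Tao's range $2k$ would require a version that distinguishes the two dilates.

More generally, by Theorem \ref{thm:main}, both Conjecture \ref{conj} and the classification of tight tuples would follow for large $k$ from one approximate statement: if $\ml(\ubf)\leq\frac1{k+1}$, then all but $o(k)$ of the speeds lie in a dilate of $\{1,\ldots,\lfloor1.99k\rfloor\}$. We do not know how to prove this.

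\end{document}
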